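\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\vac}{|0\rangle\langle 0|}
\newcommand{\Aff}{\mathcal{A}}

\begin{document}
\title{The Secret Key of a Bound Entangled Gaussian State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bound entangled Gaussian states are the entangled Gaussian states with positive partial transpose (PPT).
No pure entanglement can be distilled from them, but in finite dimension this does not rule out a secret key.
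We decide whether PPT Gaussian states can yield a key, and the answer depends on the public communication allowed.
With one-way communication none of them, on any number of modes, yields even one secret bit, and every PPT Gaussian
channel has zero private capacity. The reason is that the environment can always rebuild the transpose of the
output. We deduce this from a completion property of a matrix determined by the noise and the symplectic forms.
It follows that the private capacity of Gaussian channels can be superactivated.
With two-way communication, on the contrary, we exhibit PPT Gaussian states of four modes with a strictly positive
key rate, obtained by homodyne detection and classical processing.
The negative result places no restriction on the local operations or on the energy.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a classical Gaussian wiretap channel an input $x\in\R^d$ reaches the receiver and the eavesdropper as
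\[
x+N_1,\qquad x+N_2,
\]
where $N_1,N_2$ are centred Gaussian vectors with invertible covariance matrices $C_1,C_2$. Secret communication is
impossible exactly when $C_2\leq C_1$. In that case the eavesdropper adds some noise of her own and obtains a
variable distributed as the receiver's. For bosonic systems, characteristic functions are replaced by expectations
of Weyl operators, a Gaussian channel is given by formula \eqref{eq:channel} below, and the eavesdropper holds the
whole environment. If she can reproduce the output, the channel is called antidegradable and it carries no secret.

There is a second obstruction to quantum communication, with no classical counterpart: positivity of the partial
transpose (PPT). An entangled Gaussian state is undistillable if and only if it is PPT \cite{GDCZ}, and such states
exist as soon as each party holds two modes \cite{WW}. In finite dimension the PPT property is no obstacle to
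secrecy. Some PPT states contain a secret key \cite{HHHO}, and some of them yield it with one-way communication, so
that there are PPT channels with positive private capacity \cite{HPHH}. On the other hand, an entangled state with
no distillable key has recently been constructed \cite{OAI}.

The Gaussian case has, to our knowledge, remained open. The protocols of \cite{NBCLSA} produce a key from states
which are not PPT. The upper bounds of \cite{LMA} concern Gaussian operations only and do not vanish on entangled
states. The Gaussian states and channels covered by the antidegradability argument were characterized in
\cite{LKAW}, but PPT Gaussian channels need not be among them, as the example of \cite{SSY} shows. Thus it was not
known whether a PPT Gaussian channel can have positive private capacity, nor whether any bound entangled Gaussian
state contains a key.

This paper answers both questions. We use the following standard notions, with natural logarithms throughout.

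\begin{definition}\label{def:key}
Let Alice and Bob share $n$ copies of a state $\rho$ whose purification is held by Eve. An
\emph{$(M,\delta)$-protocol} consists of local operations and public classical messages, and ends with keys
$k_A,k_B\in\{1,\dots,M\}$. The joint state of the keys, the messages and Eve's system must be within trace distance
$\delta$ of one in which $k_A=k_B$ is uniform and independent of the rest. The supremum of the rates $n^{-1}\log M$
achievable with $\delta\to0$ is denoted by $K_\leftrightarrow(\rho)$, or by $K_\to(\rho)$ if only Alice sends messages.

The \emph{private capacity} $P(\Phi)$ of a channel is defined in the same way. Alice prepares an input for
$\Phi^{\otimes n}$, only she sends messages, and Eve holds the environment of the channel.
\end{definition}

Our first result (Theorem \ref{thm:oneway}) is that $K_\to(\rho)=0$ for every PPT Gaussian state and $P(\Phi)=0$ for
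every PPT Gaussian channel. We prove that Eve can always produce the \emph{transpose} of Bob's system, which serves
her as well as a copy. This property of a channel goes back to \cite{BDHM}. A finite-dimensional channel having it
without being antidegradable was found only recently, and was used to superactivate the private capacity \cite{UHE}
(see \cite{Hirche,ZW} for related mechanisms). For Gaussian channels it turns out to be equivalent to PPT.

Our second result (Theorem \ref{thm:twoway}) is that there are PPT Gaussian states, with two modes on each side,
such that $K_\leftrightarrow(\rho)>0$. The rate we obtain is very small and we do not estimate it. We do not decide
whether \emph{every} entangled Gaussian state has $K_\leftrightarrow(\rho)>0$.

The method has a parallel in the computation of the spectral gap of a Gaussian quantum Markov semigroup by Fagnola,
Poletti, Sasso and Umanit\`a \cite{FPSU}. They test an inequality on linear combinations of Weyl operators and
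obtain a kernel which is the exponential of a form on phase space. By Schur products, positivity of that kernel is
reduced to positivity of a finite matrix, and the outcome depends on the side on which the state multiplies.
Here a similar, standard reduction (Theorem \ref{thm:known}) turns the construction of Eve's copy into a matrix completion problem. We solve it by
interpolating between the forms $C+\mi J$ and $C-\mi J$ attached to the two orders of multiplication. For the two-way
result we expand the same type of kernel, and the key comes from its terms of even order.

The paper is organized as follows. Section \ref{sec:prel} recalls Gaussian states and channels. Section
\ref{sec:oneway} contains the completion problem, the one-way theorem and superactivation. Section
\ref{sec:example} introduces a family of four-mode states and determines which of them are PPT. Their two-way key
is studied in Section \ref{sec:twoway}. A distillation criterion is proved in Appendix \ref{app:crit}.

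\section{Gaussian States and Channels}\label{sec:prel}
A system of $d$ modes has Hilbert space $L^2(\R^d)$, positions $q=(q_j)$ and momenta $p=(p_j)$. For
$z=(z_q,z_p)\in\R^{2d}$ the Weyl operators $W(z)=\exp(\mi\sqrt2\,(z_q\cdot q+z_p\cdot p))$ satisfy
\[
W(z)W(z')=\me^{-\mi z\cdot Jz'}\,W(z+z'),\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Their linear span is weakly$^*$ dense in the bounded operators. Subscripts, as in $J_A,J_B$, indicate the system.

A state $\rho$ is Gaussian, with mean $\mu$ and real symmetric covariance matrix $S$, if
\begin{equation}\label{eq:state}
\tr(\rho W(z))=\exp\left(\mi\mu\cdot z-\tfrac12 z\cdot Sz\right).
\end{equation}
The vacuum has $S=1$. A channel $\Phi$ from $A$ to $B$ is Gaussian if its dual map satisfies
\begin{equation}\label{eq:channel}
\Phi^*(W(z))=\exp\left(\mi\zeta\cdot z-\tfrac12 z\cdot Cz\right)W(Kz)
\end{equation}
with $\zeta,K$ real and $C$ real symmetric. Setting $\omega=K^TJ_AK$, one finds
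\[
\Phi^*\big(W(z)^*W(z')\big)=\me^{z\cdot(C+\mi J_B-\mi\omega)z'}\;\Phi^*(W(z))^*\,\Phi^*(W(z')).
\]
The exponential of a positive definite kernel is positive definite. This is the origin of the following well-known
result (see \cite{DVV} and \cite[Chapter 12]{Holevo}).

\begin{theorem}\label{thm:known}
Formula \eqref{eq:state} defines a state if and only if $S+\mi J\geq0$. Formula \eqref{eq:channel} defines a
channel if and only if $C+\mi J_B-\mi\omega\geq0$.
\end{theorem}

Let $x\mapsto x^T$ be transposition in the position representation. It is weakly$^*$ continuous and maps
measurements to measurements. Moreover $W(z_q,z_p)^T=W(z_q,-z_p)$, so the operators $W(z)^T$ satisfy the Weyl
relations with $-J$ in place of $J$. Theorem \ref{thm:known} therefore remains valid when the Weyl operators of one
subsystem are transposed, provided that the sign of $J$ is changed on that subsystem.

A state $\rho$ of $AB$ is \emph{PPT} if there is a state $\rho^\Gamma$ such that
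$\tr(\rho^\Gamma(a\otimes b^T))=\tr(\rho(a\otimes b))$ for all bounded $a,b$. A channel is \emph{PPT} if
$x\mapsto\Phi^*(x^T)$ is completely positive. Hence PPT Gaussian states and channels are described, respectively, by
\begin{equation}\label{eq:ppt}
S+\mi\big(J_A\oplus(\pm J_B)\big)\geq0,\qquad\quad C\pm\mi J_B-\mi\omega\geq0,
\end{equation}
where both signs are required. By complex conjugation, the first condition is symmetric in $A$ and $B$.

\begin{remark}\label{rem:eve}
If a state of $ABB'$ has marginal $\rho$ on $AB$, it can be obtained from any purification of $\rho$ by a channel
from the purifying system to $B'$. Likewise, a channel from $A$ to $BB'$ with marginal $\Phi$ can be obtained from
any Stinespring isometry of $\Phi$ by a channel from the environment to $B'$. Both facts follow from uniqueness of
minimal dilations. In either case Eve can prepare $B'$.
\end{remark}

\section{The one-way key}\label{sec:oneway}
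We begin with the matrix problem. Let $C$ be a real symmetric $n\times n$ matrix, let $J,\omega$ be real
antisymmetric matrices of the same size, and assume that
\begin{equation}\label{eq:PQ}
P:=C+\mi J-\mi\omega\geq0,\qquad Q:=C-\mi J-\mi\omega\geq0.
\end{equation}
The entrywise conjugates $\overline P,\overline Q$ are positive as well. Taking convex combinations we get
\begin{equation}\label{eq:Htheta}
H_\theta:=C+\mi\theta J\ \geq\ \pm\mi\omega\qquad\forall\,\theta\in[-1,1].
\end{equation}

\begin{lemma}\label{lem:theta}
For all $\theta\in(-1,1)$ and $x,y\in\C^n$,
\[
x^*(H_\theta-\mi\theta\omega)x+\frac{y^*(H_\theta+\mi\theta\omega)y}{1-\theta^2}\ \geq\ 2\,|y^*\omega x|.
\]
\end{lemma}
\begin{proof}
Let $c=\sqrt{1-\theta^2}$. The matrix $\left[\begin{smallmatrix}\theta&c\\c&-\theta\end{smallmatrix}\right]$ is
symmetric with eigenvalues $\pm1$. Therefore
\[
\begin{bmatrix}H_\theta-\mi\theta\omega&-\mi c\,\omega\\-\mi c\,\omega&H_\theta+\mi\theta\omega\end{bmatrix}
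\]
is unitarily equivalent to $(H_\theta-\mi\omega)\oplus(H_\theta+\mi\omega)$, which is positive by
\eqref{eq:Htheta}. Evaluate its quadratic form on $(x,\me^{\mi\varphi}y/c)$ and minimize over $\varphi$.
\end{proof}

The next lemma shows that this one-parameter family of inequalities controls all \emph{real} test matrices.
Comparable reductions to one scaling parameter occur for the real stability radius \cite{Qiu} and in the
interpolation of Hilbert couples \cite{Ameur}. We denote the trace norm by $\norm{\cdot}_1$.

\begin{lemma}\label{lem:real}
Suppose that $P,Q>0$. For every real $n\times n$ matrix $X$ we have
\[
|\tr(\omega X)|\leq\norm{P^{1/2}XQ^{1/2}}_1 .
\]
\end{lemma}
\begin{proof}
Let $X\neq0$ have rank $r$, and write $X=ab^T$ with $a,b$ real $n\times r$ matrices of rank $r$. The matrices
$P_0=a^TPa$ and $Q_0=b^TQb$ are positive definite. By polar decomposition of $P^{1/2}a$ and $Q^{1/2}b$,
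\[
\norm{P^{1/2}XQ^{1/2}}_1=\norm{P_0^{1/2}Q_0^{1/2}}_1=\tr\big(P_0^{1/2}Q_0P_0^{1/2}\big)^{1/2}.
\]
Setting $Z=P_0^{-1/2}(P_0^{1/2}Q_0P_0^{1/2})^{1/2}P_0^{-1/2}>0$ we obtain
\begin{equation}\label{eq:Z}
2\norm{P^{1/2}XQ^{1/2}}_1=\tr(P_0Z)+\tr(Q_0Z^{-1}).
\end{equation}
Let $L$ be the square root of the real positive definite matrix $(Z+\overline Z)/2$. Replacing $a,b,Z$ by
$aL,\ bL^{-1},\ L^{-1}ZL^{-1}$ changes neither $X$ nor the two traces in \eqref{eq:Z}. We may thus assume that
$Z+\overline Z=2$.

Choose an orthonormal basis $(e_k)$ of $\C^r$ with $Ze_k=(1+\theta_k)e_k$. Then $\overline Ze_k=(1-\theta_k)e_k$, and
$|\theta_k|<1$ because $Z$ and $\overline Z$ are positive definite. Put $x_k=ae_k$ and $y_k=be_k$. The two traces in
\eqref{eq:Z} are real, so each equals the average of itself and its conjugate. Since $a,b$ are real, this gives
\begin{align*}
\tr(P_0Z)&=\sum_k x_k^*\,\frac{(1+\theta_k)P+(1-\theta_k)\overline P}{2}\,x_k
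=\sum_k x_k^*(H_{\theta_k}-\mi\theta_k\omega)x_k,\\
\tr(Q_0Z^{-1})&=\sum_k y_k^*\,\frac{(1-\theta_k)Q+(1+\theta_k)\overline Q}{2(1-\theta_k^2)}\,y_k
=\sum_k\frac{y_k^*(H_{\theta_k}+\mi\theta_k\omega)y_k}{1-\theta_k^2}.
\end{align*}
By Lemma \ref{lem:theta}, the right-hand side of \eqref{eq:Z} is at least
\[
2\sum_k|y_k^*\omega x_k|\geq2\,|\tr(b^T\omega a)|=2\,|\tr(\omega X)|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:completion}
Under assumption \eqref{eq:PQ} there exists a real matrix $D$ such that
\begin{equation}\label{eq:completion}
\begin{bmatrix}C+\mi J-\mi\omega&D-\mi\omega\\ D^T-\mi\omega&C-\mi J-\mi\omega\end{bmatrix}\geq0 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $P,Q>0$. Regard $M_n(\C)$ as a real vector space with norm
$Y\mapsto\Vert P^{1/2}YQ^{1/2}\Vert_1$. By Lemma \ref{lem:real}, the functional $\mi X\mapsto-\tr(\omega^TX)$ has
norm at most one on the subspace of purely imaginary matrices. By the Hahn--Banach theorem it extends, with the same
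bound, to a functional $Y\mapsto\Re\tr(F^*Y)$ on $M_n(\C)$.

Testing on $Y=\mi X$ shows that the imaginary part of $F$ is $-\omega$, that is, $F=D-\mi\omega$ with $D$ real.
By duality between the trace norm and the operator norm, $\Vert P^{-1/2}FQ^{-1/2}\Vert\leq1$. This is equivalent to
$\left[\begin{smallmatrix}P&F\\F^*&Q\end{smallmatrix}\right]\geq0$, which is \eqref{eq:completion}.

In general, apply this to $C+\varepsilon1$. The resulting matrices $D$ stay bounded as $\varepsilon\to0^+$, and any
limit point satisfies \eqref{eq:completion}.
\end{proof}

We now return from matrices to operators. Let $B'$ be a copy of $B$.

\begin{proposition}\label{prop:extension}
\begin{enumerate}
\item A Gaussian channel $\Phi$ is PPT if and only if there is a channel $\Psi$ from $A$ to $BB'$ such that, for
all bounded $b$,
\[
\Psi^*(b\otimes1)=\Psi^*(1\otimes b^T)=\Phi^*(b).
\]
\item A Gaussian state $\rho$ is PPT if and only if there is a state of $ABB'$ whose marginals on $AB$ and $AB'$
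are $\rho$ and $\rho^\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases the existence of the extension clearly implies PPT.

1. By \eqref{eq:ppt}, assumption \eqref{eq:PQ} holds with $J=J_B$. Take $D$ as in Proposition
\ref{prop:completion} and set
\[
\Psi^*\big(W(z)\otimes W(z')^T\big)=
\me^{\mi\zeta\cdot(z+z')-\frac12(z\cdot Cz+2z\cdot Dz'+z'\cdot Cz')}\;W(K(z+z')).
\]
The matrix that Theorem \ref{thm:known} requires to be positive is exactly \eqref{eq:completion}, so $\Psi$ is a
channel. Its marginals are found by setting $z'=0$ or $z=0$ and using the density of Weyl operators.

2. Write $S=\left[\begin{smallmatrix}S_A&G\\G^T&S_B\end{smallmatrix}\right]$. Since $S+\mi J\geq0$, the range of $G$ is
contained in that of $S_A+\mi J_A$. Using the Moore--Penrose inverse, write
\[
G^T(S_A+\mi J_A)^{-1}G=\Sigma+\mi\omega
\]
with $\Sigma$ real symmetric and $\omega$ real antisymmetric. Taking Schur complements in the first condition of
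\eqref{eq:ppt}, we see that \eqref{eq:PQ} holds with $C=S_B-\Sigma$ and $J=J_B$. With $D$ as in Proposition
\ref{prop:completion}, let
\[
\widetilde S=\begin{bmatrix}S_A&G&G\\G^T&S_B&D+\Sigma\\G^T&D^T+\Sigma&S_B\end{bmatrix}.
\]
The Schur complement of the first block in $\widetilde S+\mi(J_A\oplus J_B\oplus(-J_B))$ is \eqref{eq:completion}.
Hence this matrix is positive. Formula \eqref{eq:state}, with covariance $\widetilde S$, mean $(\mu_A,\mu_B,\mu_B)$
and transposed Weyl operators on $B'$, defines the required state.
\end{proof}

\begin{theorem}\label{thm:oneway}
Every one-way $(M,\delta)$-protocol using any number of copies of a PPT Gaussian state $\rho$, or of a PPT Gaussian
channel $\Phi$, satisfies
\[
\delta\geq\frac12\left(1-\frac1M\right).
\]
In particular $K_\to(\rho)=0$, whichever party sends the messages, and $P(\Phi)=0$.
\end{theorem}
\begin{proof}
A tensor power of a PPT Gaussian state or channel is again PPT and Gaussian, so we may treat all the copies as one.

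In a one-way protocol Alice produces her key $k_A$ and a public message $t$. She does so by measuring $A$ or, in the
case of a channel, by choosing them together with an input state. Bob then obtains $k_B$ from a measurement
$(b^t_k)_k$ on $B$.

By Proposition \ref{prop:extension} and Remark \ref{rem:eve}, Eve can prepare $B'$. Having read $t$, she performs
the measurement $((b^t_k)^T)_k$ on $B'$ and obtains an outcome $k_E$. The pairs $(k_A,k_E)$ and $(k_A,k_B)$ have the
same law. In the ideal state of Definition \ref{def:key}, the event $k_B=k_A$ has probability $1$ and the event
$k_E=k_A$ has probability $1/M$. Hence
\[
1-\delta\leq\mathbb P(k_B=k_A)=\mathbb P(k_E=k_A)\leq\frac1M+\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:super}
There are Gaussian channels $\Phi_1,\Phi_2$ with $P(\Phi_1)=P(\Phi_2)=0$ such that $\Phi_1\otimes\Phi_2$ has
positive quantum capacity, and therefore positive private capacity.
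\end{proposition}
\begin{proof}
Smith, Smolin and Yard \cite{SSY} exhibit a two-mode PPT Gaussian channel $\Phi_1$ whose tensor product with the
$50\%$ attenuator $\Phi_2$ has positive quantum capacity. The channel $\Phi_2$ is antidegradable, so $P(\Phi_2)=0$.
Theorem \ref{thm:oneway} gives $P(\Phi_1)=0$.
\end{proof}

\section{A four-mode case}\label{sec:example}
Give two modes to each party. The Hilbert space is $L^2(\R^2\times\R^2)$, where $u\in\R^2$ denotes Alice's positions
and $v\in\R^2$ denotes Bob's. Let $R=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ be the rotation by
a right angle, so that $R^T=-R$ and $R^2=-1$. The linear change of variables
\begin{equation}\label{eq:uv}
u=x+y,\qquad v=x+Ry
\end{equation}
is invertible and identifies the Hilbert space unitarily with
$L^2(\R^2,\mathrm dx)\otimes L^2(\R^2,\mathrm dy)$. Let $\tau_N$ be the two-mode thermal state with mean photon
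number $N$ in each mode, whose covariance matrix is $(2N+1)1$. In the variables $x,y$ we define the Gaussian state
\[
\rho_{N,\varepsilon}=\tau_N\otimes\tau_\varepsilon,\qquad N,\varepsilon\geq0 .
\]

\begin{proposition}\label{prop:pptfamily}
The state $\rho_{N,\varepsilon}$ is PPT with respect to Alice and Bob if and only if $N\varepsilon\geq1/2$.
\end{proposition}
\begin{proof}
Put $n=2N+1$ and $m=2\varepsilon+1$. Positions are transformed by the matrix of \eqref{eq:uv}, and momenta by its
inverse transpose
$\frac12\left[\begin{smallmatrix}1+R&1-R\\1-R&-(1-R)\end{smallmatrix}\right]$.
Positions and momenta are uncorrelated, and their covariance matrices are
\[
S_q=\begin{bmatrix}n+m&n-mR\\n+mR&n+m\end{bmatrix},\qquad
S_p=\frac12\begin{bmatrix}n+m&nR-m\\-nR-m&n+m\end{bmatrix}.
\]
Partial transposition replaces $S_p$ by the matrix $S_p^\Gamma$ with opposite off-diagonal blocks. The state is PPT
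if and only if $S_p^\Gamma\geq S_q^{-1}$, namely if all the eigenvalues of $S_qS_p^\Gamma$ are at least $1$.

Diagonalizing $R$, we may replace it by $\pm\mi$. In both cases $S_qS_p^\Gamma$ becomes a $2\times2$ matrix with
positive eigenvalues, determinant $n^2m^2$ and trace $(n+m)^2+2nm\geq6$. Its larger eigenvalue exceeds $1$.
The smaller one is therefore at least $1$ exactly when the characteristic polynomial is non-negative at $1$:
\[
1-(n+m)^2-2nm+n^2m^2=(nm-1)^2-(n+m)^2\geq0 .
\]
This is equivalent to $(n-1)(m-1)\geq2$.
\end{proof}

Thus the modes $y$ can be brought arbitrarily close to the vacuum without leaving the PPT states, provided that the
modes $x$ are hot enough.

\section{The two-way key}\label{sec:twoway}
For positive trace class operators $\sigma,\sigma'$ let $\Aff(\sigma,\sigma')=\tr(\sigma^{1/2}\sigma'^{1/2})$.
We shall use the following sufficient condition, whose proof is deferred to Appendix \ref{app:crit}. It rests on
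Maurer's advantage distillation \cite{Maurer}. A classical version is in \cite{GGK}, and the role of the quantum
Chernoff bound in such protocols is discussed in \cite{SLT}.

\begin{proposition}\label{prop:criterion}
Let $\rho$ be a state of $AB$, and let $a_+,a_-$ and $b_+,b_-$ be bounded positive operators on $A$ and $B$
respectively. For $\alpha,\beta\in\{+,-\}$ put
\[
\sigma_{\alpha\beta}=\rho^{1/2}(a_\alpha\otimes b_\beta)\rho^{1/2},\qquad p_{\alpha\beta}=\tr\sigma_{\alpha\beta}.
\]
If
\begin{equation}\label{eq:criterion}
\Aff(\sigma_{++},\sigma_{--})>\sqrt{p_{+-}\,p_{-+}}\,,
\end{equation}
then $K_\leftrightarrow(\rho)>0$.
\end{proposition}

We choose $a_\pm$ and $b_\pm$ to be functions of $u$ and of $v$. For bounded continuous functions $a,b$ on $\R^2$,
the expectation of $a(u)b(v)$ in the vacuum of the modes $y$ is multiplication by the function
\[
(a\star b)(x)=\frac1\pi\int_{\R^2}a(x+y)\,b(x+Ry)\,\me^{-|y|^2}\,\mathrm dy .
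\]
On Weyl operators this is again the exponential of a bilinear form. Setting $e_k(x)=\me^{\mi k\cdot x}$ and
$w_k=\me^{|k|^2/4}e_k$, a Gaussian integration gives
\begin{equation}\label{eq:kernel}
w_k\star w_l=\me^{-Rk\cdot l/2}\,e_{k+l},\qquad k,l\in\R^2 .
\end{equation}
We write $\mean f$ for the average of a function $f$ which is $2\pi$-periodic in each variable.

\begin{proposition}\label{prop:classical}
There are non-negative trigonometric polynomials $a_\pm,b_\pm$ on $\R^2$, $2\pi$-periodic in each variable, such that
\begin{equation}\label{eq:classical}
\mean{\sqrt{(a_+\star b_+)(a_-\star b_-)}}>\sqrt{\mean{a_+\star b_-}\mean{a_-\star b_+}} .
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi=\cos x_1+\cos x_2$ and $\psi=\cos(x_1+x_2)$, and put $h=\me^{1/4}\varphi$, $g=\me^{1/2}\psi$. Then
\[
h=\frac12\sum_{l=\pm(1,0),\,\pm(0,1)}w_l,\qquad g=\frac12\sum_{k=\pm(1,1)}w_k .
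\]
Formula \eqref{eq:kernel} yields
\[
h\star1=1\star h=\varphi,\qquad g\star1=\psi,\qquad \mean{h\star h}=\mean{\varphi^2}=1,\qquad\mean{g\star h}=0 .
\]
In $\mean{\varphi\,(g\star h)}$ only four pairs $(k,l)$ contribute: $k=(1,1)$ with $l=(-1,0)$ or $l=(0,-1)$, and
their opposites. Each has weight $1/8$. Two of them have $Rk\cdot l=1$ and two have $Rk\cdot l=-1$. Therefore
\begin{equation}\label{eq:cosh}
\mean{\varphi\,(g\star h)}=\tfrac12\cosh\tfrac12,\qquad\text{whereas}\qquad\mean{\psi\,\varphi^2}=\tfrac12 .
\end{equation}

For small $s,t>0$ the functions
\[
a_\pm=1-sg\pm th,\qquad b_\pm=1\pm th
\]
are positive. They satisfy $\mean{a_+\star b_-}=\mean{a_-\star b_+}=1-t^2$ and
\[
a_\pm\star b_\pm=1-s\psi\pm t\,(2\varphi-s\,g\star h)+t^2\,h\star h .
\]
For fixed small $s$ the function $1-s\psi$ is bounded away from zero. Expanding the square root uniformly in $x$,
we find that the left-hand side of \eqref{eq:classical} equals
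\[
1+t^2\left(1-\tfrac12I(s)\right)+O(t^4),\qquad I(s)=\mean{\frac{(2\varphi-s\,g\star h)^2}{1-s\psi}} .
\]
Thus \eqref{eq:classical} holds for small $t$ as soon as $I(s)<4$. By \eqref{eq:cosh},
\begin{align*}
I(s)&=4+4s\big(\mean{\psi\varphi^2}-\mean{\varphi\,(g\star h)}\big)+O(s^2)\\
&=4-2s\left(\cosh\tfrac12-1\right)+O(s^2),
\end{align*}
which is smaller than $4$ for small $s>0$.
\end{proof}

\begin{remark}
The form $Rk\cdot l$ is antisymmetric, so it vanishes whenever $k$ and $l$ are parallel. For functions of a single
quadrature, $\star$ is just the ordinary product of the smoothed functions. The gain comes from the terms of even
order in the exponential \eqref{eq:kernel}, and it requires both modes of each party.
\end{remark}

It remains to pass from functions to Eve's operators. Recall the Powers--St{\o}rmer inequality
$\Vert\sigma^{1/2}-\sigma'^{1/2}\Vert_2^2\leq\norm{\sigma-\sigma'}_1$ \cite{PS}. Together with the Cauchy--Schwarz
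inequality, it shows that $\Aff$ is uniformly continuous on bounded sets for the trace norm.

\begin{lemma}\label{lem:concave}
Let $\tau$ be a state on $L^2(\R^2)$ and let $f,f'$ be bounded non-negative measurable functions, acting by
multiplication. Then
\[
\Aff\big(\tau^{1/2}f\tau^{1/2},\ \tau^{1/2}f'\tau^{1/2}\big)\geq\tr\big(\tau\sqrt{ff'}\big).
\]
\end{lemma}
\begin{proof}
By uniform approximation we may assume that $f,f'$ take constant values $f_j,f'_j$ on the sets $E_j$ of a finite
partition. Let $\nu_j=\tau^{1/2}1_{E_j}\tau^{1/2}$. The functional $\Aff$ is jointly concave \cite{Lieb} and
homogeneous of degree one, hence superadditive. It follows that
\[
\Aff\Big(\sum_jf_j\nu_j,\sum_jf'_j\nu_j\Big)\geq\sum_j\Aff(f_j\nu_j,f'_j\nu_j)=\sum_j\sqrt{f_jf'_j}\,\tr\nu_j .
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:twoway}
For all sufficiently small $\varepsilon>0$, the Gaussian state $\rho_\varepsilon=\rho_{1/\varepsilon,\varepsilon}$
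is PPT and
\[
K_\to(\rho_\varepsilon)=0<K_\leftrightarrow(\rho_\varepsilon).
\]
A positive rate is achieved by measuring the positions of all the modes and processing the outcomes classically.
\end{theorem}
\begin{proof}
The state is PPT by Proposition \ref{prop:pptfamily}, and $K_\to(\rho_\varepsilon)=0$ by Theorem \ref{thm:oneway}.

Fix $a_\pm,b_\pm$ as in Proposition \ref{prop:classical}, independently of $\varepsilon$. Let
$\sigma_{\alpha\beta}$ be defined by $\rho_\varepsilon$ and the operators $a_\alpha(u),b_\beta(v)$. Put
$N=1/\varepsilon$, and let $\sigma^0_{\alpha\beta}$ be defined in the same way by
$\rho_{N,0}=\tau_N\otimes\vac$. Since
\[
\norm{\rho_\varepsilon^{1/2}-\rho_{N,0}^{1/2}}_2^2=\norm{\tau_\varepsilon^{1/2}-\vac}_2^2
=\frac{2\varepsilon}{1+\varepsilon},
\]
we have $\Vert\sigma_{\alpha\beta}-\sigma^0_{\alpha\beta}\Vert_1\to0$ as $\varepsilon\to0^+$. Moreover
\[
\sigma^0_{\alpha\beta}=\tau_N^{1/2}\,(a_\alpha\star b_\beta)\,\tau_N^{1/2}\otimes\vac .
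\]
In the state $\tau_N$ the variable $x$ is a centred Gaussian vector with covariance $(N+\frac12)1$. Hence
$\tr(\tau_Nf)\to\mean f$ as $N\to\infty$, for every continuous periodic $f$. By Lemma \ref{lem:concave} and the
uniform continuity of $\Aff$,
\[
\lim_{\varepsilon\to0^+}p_{\alpha\beta}=\mean{a_\alpha\star b_\beta},\qquad
\liminf_{\varepsilon\to0^+}\Aff(\sigma_{++},\sigma_{--})\geq\mean{\sqrt{(a_+\star b_+)(a_-\star b_-)}} .
\]
Inequality \eqref{eq:classical} now implies \eqref{eq:criterion} for small $\varepsilon$, and Proposition
\ref{prop:criterion} applies. The only quantum operations in its protocol are the measurements defined by $a_\pm$
and $b_\pm$. Here these amount to measuring $u$ and $v$ and randomizing the outcomes locally.
\end{proof}

\begin{remark}
The number of modes cannot be reduced, because a PPT Gaussian state with a single mode on one side is separable
\cite{WW}. The example is also stable. The state $\rho_\varepsilon$ satisfies \eqref{eq:ppt} strictly, and
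\eqref{eq:criterion} is an open condition in trace norm. Hence the conclusion holds for an open set of covariance
matrices.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:criterion}}\label{app:crit}
Condition \eqref{eq:criterion} is unchanged if the $a_\pm$, or the $b_\pm$, are multiplied by a common positive
constant. We may therefore assume that $a_++a_-\leq1$ and $b_++b_-\leq1$. On every copy, each party performs the
corresponding measurement, with outcomes $+$, $-$ and a third one for failure. In the canonical purification, Eve's
unnormalized state given the outcomes $\alpha,\beta$ is the transpose of $\sigma_{\alpha\beta}$. Transposing all her
states does not affect her guessing probabilities, and we omit it. Put
\[
\Aff=\Aff(\sigma_{++},\sigma_{--}),\qquad r=p_{+-}p_{-+}<\Aff^2\leq p_{++}p_{--}.
\]

Divide the copies into blocks of length $2m$. Alice sets $U=0$ if her outcomes in a block are $m$ signs $+$ followed
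by $m$ signs $-$. She sets $U=1$ for the opposite string, and rejects the block otherwise. Bob defines $V$ in the
same way. They announce their rejections and keep the blocks accepted by both. This happens with probability
\[
\pi_m=2(p_{++}p_{--})^m+2r^m\in(0,1].
\]

\smallskip
\emph{Bob's uncertainty.} In an accepted block, $U\neq V$ with probability $\kappa=2r^m/\pi_m\geq r^m$. If $r=0$
then $H(U|V)=0$. Otherwise Fano's inequality gives
\begin{equation}\label{eq:bob}
H(U|V)\leq\kappa\left(1+\log\frac1\kappa\right)\leq\frac{2r^m}{\pi_m}\left(1+m\log\frac1r\right).
\end{equation}

\smallskip
\emph{Eve's uncertainty.} Her unnormalized states for $U=0$ and $U=1$ dominate, respectively,
\[
\Sigma_0=\sigma_{++}^{\otimes m}\otimes\sigma_{--}^{\otimes m},\qquad
\Sigma_1=\sigma_{--}^{\otimes m}\otimes\sigma_{++}^{\otimes m}.
\]
We follow the argument of \cite{NS}. Let $(\xi_i)$ and $(\eta_j)$ be orthonormal eigenbases of $\Sigma_0$ and
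$\Sigma_1$, with eigenvalues $s_i$ and $t_j$. For $0\leq T\leq1$ we have $T\geq T^2$ and $1-T\geq(1-T)^2$, so that
\begin{align}
\tr(T\Sigma_0)+\tr((1-T)\Sigma_1)
&\geq\sum_{i,j}\Big(s_i|\langle\xi_i,T\eta_j\rangle|^2+t_j|\langle\xi_i,(1-T)\eta_j\rangle|^2\Big)\notag\\
&\geq\frac12\sum_{i,j}\min(s_i,t_j)\,|\langle\xi_i,\eta_j\rangle|^2 .\label{eq:NS}
\end{align}
Let $(\lambda_k,\phi_k)$ and $(\mu_l,\chi_l)$ be the non-zero eigenvalues and corresponding eigenvectors of
$\sigma_{++}$ and $\sigma_{--}$. Choose a pair $(k,l)$ with probability
$\sqrt{\lambda_k\mu_l}\,|\langle\phi_k,\chi_l\rangle|^2/\Aff$, and let $\ell=\frac12\log(\lambda_k/\mu_l)$. Since
\[
\sqrt{\lambda_k\mu_l}\;\ell^2=\max(\lambda_k,\mu_l)\,\me^{-|\ell|}\ell^2\leq\lambda_k+\mu_l,
\]
the random variable $\ell$ has a finite second moment. Take product eigenbases in \eqref{eq:NS} and use
$\min(s,t)=\sqrt{st}\,\me^{-|\log(s/t)|/2}$. The last expression in \eqref{eq:NS} becomes
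\[
\frac12\,\Aff^{2m}\ \mathbb E\exp\Big(-\Big|\sum_{i=1}^m(\ell_i-\ell'_i)\Big|\Big),
\]
where $\ell_i,\ell'_i$ are independent copies of $\ell$. By Jensen's inequality this is at least
$\frac12\Aff^{2m}\me^{-c\sqrt m}$, with $c=\sqrt{2\operatorname{Var}\ell}$. If $p_g$ denotes Eve's optimal
probability of guessing $U$ in an accepted block, her conditional min-entropy therefore satisfies
\begin{equation}\label{eq:eve}
H_{\min}(U|E)=-\log p_g\geq1-p_g\geq\frac{\Aff^{2m}\,\me^{-c\sqrt m}}{2\pi_m}.
\end{equation}

\smallskip
\emph{Extraction of the key.} Since $r<\Aff^2$, the bounds \eqref{eq:bob} and \eqref{eq:eve} allow us to fix $m$
such that $H_{\min}(U|E)>H(U|V)$. Accepted blocks are independent and identically distributed, and they are
independent of the rejected ones.

Given $L$ accepted blocks, by the Slepian--Wolf theorem Bob recovers Alice's string with vanishing error from a
public message of length $L\,H(U|V)+o(L)$. Min-entropy is additive on product states, and the message lowers it by
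at most its length. Finally, by the leftover hash lemma, hashing a string of conditional min-entropy $H$ to a key of
size $M$ leaves it within trace distance $(M\me^{-H})^{1/2}$ of a uniform key independent of Eve. These facts hold
for side information on a separable Hilbert space \cite{BFS,FAR}. We conclude that
\[
K_\leftrightarrow(\rho)\geq\frac{\pi_m}{2m}\big(H_{\min}(U|E)-H(U|V)\big)>0 .
\]
\hfill$\square$

\end{document}
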